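\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\E{\mathrm{E}}
\def\I{\mathrm{I}}
\def\Ent{\mathrm{H}}
\def\var{\mathrm{var}}
\def\cov{\mathrm{cov}}
\def\mmse{\mathrm{mmse}}

\title{Forecasting with Flexible Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A forecaster learns the unknown mean of a Gaussian autoregression. She sees current data for free, but the mutual information between what she knows today and what she remembers tomorrow cannot exceed $C$. Azeredo da Silveira, Sung, and Woodford (2024) solve this problem among linear-Gaussian memory structures. Is that restriction harmless? How well can she do without it? We show that a linear-Gaussian structure is never optimal, and we obtain the optimal loss over all memory structures, with exact constants, when capacity and the planning horizon $T$ are large. If $2C/\log T$ tends to a limit below one, the optimal loss is asymptotic to $(\pi e/6)\Omega e^{-2C}$, where $\Omega$ is the prior variance, whereas the loss under linear-Gaussian memory is at least of order $e^{-C}$. If the limit exceeds one, the optimal loss is an explicit multiple of the loss under perfect memory. Both values are attained by discrete memory that is updated intermittently. Overreaction to news arises under every memory structure, but the linear-Gaussian restriction can overstate it by an unbounded factor.
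\end{abstract}

\section{Introduction}

Consider a forecaster who follows an economic time series and does not know its long-run mean. She observes each new value exactly, but what she carries into the next period is limited by Shannon's mutual information. Azeredo da Silveira, Sung, and Woodford (2024), henceforth ASW, use this model to explain overreaction to news. They assume that memory is a linear function of current knowledge plus Gaussian noise. In a static rational inattention problem with a Gaussian state and quadratic loss, such an assumption costs nothing (Sims, 2003). Is the same true of memory? If not, what is the least forecast error that a given capacity permits? Which biases are due to the capacity constraint itself?

We answer these questions by letting the forecaster choose any stochastic rule for forming memory. She has capacity $C$ in each period and discount factor $\beta$, and we call $T=1/(1-\beta)$ her horizon. Her loss is the discounted average of the mean squared errors of her estimates of the mean. The rest of the model is that of ASW.

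Our first main result is that linear-Gaussian memory is suboptimal for all parameter values. The constraint charges the forecaster for everything she remembers, including what tomorrow's observation would tell her anyway. When her impression is extreme, she can therefore forget its sign, recover the sign from the next observation, and spend the capacity saved on precision.

Our second main result determines the optimal loss as $C$ grows and $2C/\log T$ converges to a number $\gamma$. Let $\Omega$ be the prior variance of the mean and $\nu^2$ the long-run variance of the series. The optimal loss is asymptotic to
\[
\frac{\pi e}{6}\,\Omega e^{-2C}\quad\text{if }\gamma<1,
\qquad\qquad
\kappa(\gamma)\,\frac{\nu^2\log T}{T}\quad\text{if }\gamma>1,
\]
where $\kappa(\gamma)=\gamma-1+\gamma\log(\gamma/(2\gamma-2))$ for $\gamma<2$ and $\kappa(\gamma)=1$ for $\gamma\geq2$. Under linear-Gaussian memory, the loss is at least of order $e^{-C}$. The ratio of the two losses thus diverges whenever $\gamma<2$. For a patient forecaster, flexible memory is worth as much as doubling the capacity of linear-Gaussian memory.

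Behind this result is a distinction between storing an estimate and updating it. Storing an estimate as accurate as $t$ observations allow takes about $\frac12\log t$ nats, and updating it every period takes as much again. Linear-Gaussian memory adds fresh noise every period and must keep correcting it with new data. Discrete memory can be held without any decay, so the forecaster can update it on only as many dates as she can afford.

Our last result concerns forecast bias. Under every memory structure, the tendency to overstate the persistence of the series is proportional to the mean squared error. Overreaction therefore never disappears, but its size is governed by the formulas above.

Section 2 presents the model, and Section 3 evaluates linear-Gaussian memory. Section 4 bounds the information that any memory must carry. Section 5 derives the optimal loss, and Section 6 applies it to overreaction. The appendices contain the proofs.

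\subsection{Related literature}

The model is due to Azeredo da Silveira and Woodford (2019) and ASW; see also Sung (2025). ASW find the best linear-Gaussian structure. To our knowledge, the problem without that restriction has been open. Wen et al.\ (2025) study linear-quadratic-Gaussian prediction under a weaker type of constraint, which limits the information between memory and the history of observations.

A second literature limits the number of memory states (Hellman and Cover, 1970; Wagner, 1972; Wilson, 2014). Berg et al.\ (2024) survey it, and Wu et al.\ (2026) is a recent study of mean estimation. The closest result is that of Hellman (1974). With independent Gaussian data and unlimited time, a machine that waits for rare extreme observations approaches the error of the best quantizer with the same number of states. This already shows that a loss of order $e^{-2C}$ is feasible for independent data as $\beta\to1$. It does not give the optimal constant under an information constraint or the patience required. Moreover, a lower bound that counts states does not cover our model, where memory may have infinitely many states.

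Our proofs use three ideas from information theory and computer science. First, omitting what a decoder can infer from side information goes back to Wyner and Ziv (1976). The two-period version of our problem is the source coding problem of Weissman and El Gamal (2006), for which Lev and Khina (2020) show numerically that modulo maps can beat Gaussian test channels. Proposition \ref{p:never} covers all parameters and an infinite horizon. Second, $\pi e/6$ is the constant of entropy-coded scalar quantization (Gish and Pierce, 1968). Our contribution is to show that it binds although the constraint is on mutual information rather than entropy. Third, Lemma \ref{l:update} uses the information decomposition introduced by Braverman et al.\ (2020) for the coin problem and extended by Braverman et al.\ (2024). Their bounds hold up to a constant factor, and we need the exact constant.

\section{The model}

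An unknown mean $\mu$ is distributed as $N(0,\Omega)$ with $\Omega>0$. The observations are
\[
y_0=\mu+\sigma_y\varepsilon_0,\qquad y_t=\mu+\rho(y_{t-1}-\mu)+\sigma\varepsilon_t\quad(t\geq1),
\]
where $\rho\in[0,1)$, $\sigma>0$, $\sigma_y^2=\sigma^2/(1-\rho^2)$, and the $\varepsilon_t$ are standard normal variables independent of each other and of $\mu$. We write $\nu=\sigma/(1-\rho)$.

At date $t$, the forecaster's state is $s_t=(m_t,y_t)$, where $m_t$ is her memory and $m_0$ is constant. A \emph{memory structure} specifies, for each $t$, a conditional distribution of $m_{t+1}$ given $s_t$ on a standard Borel space. Each draw uses fresh randomization, and the rule may depend on the date. A structure is \emph{feasible} if
\begin{equation}
\I(m_{t+1};s_t)\leq C\quad\text{for all }t\geq0,\label{capacity}
\end{equation}
where $C\in(0,\infty)$ and $\I$ is mutual information in nats. For discrete memory, it suffices that the entropy satisfy $\Ent(m_{t+1})\leq C$. A structure is \emph{linear-Gaussian} if $m_t$ is a finite vector and
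\[
m_{t+1}=\Lambda_ts_t+\omega_{t+1}
\]
for matrices $\Lambda_t$ and independent centered Gaussian vectors $\omega_{t+1}$.

Let $\hat\mu_t=\E[\mu|s_t]$ and $L_t=\E[(\hat\mu_t-\mu)^2]$. The best forecast of $y_{t+h}$ is $(1-\rho^h)\hat\mu_t+\rho^hy_t$, and its mean squared error is $(1-\rho^h)^2L_t$ plus a constant. Accordingly, the forecaster minimizes
\[
V=(1-\beta)\sum_{t\geq0}\beta^tL_t,\qquad \beta\in(0,1).
\]
We denote the infimum of $V$ over feasible structures by $V^*$, and that over feasible linear-Gaussian structures by $V^G$.

With perfect memory, the error at date $t$ would be
\[
P_t=\left(1/\Omega+1/\sigma_y^2+t/\nu^2\right)^{-1}.
\]
Every structure has $P_t\leq L_t\leq P_0$. As $T=1/(1-\beta)$ grows, the loss under perfect memory is asymptotic to $\nu^2(\log T)/T$.

We keep $(\Omega,\sigma,\rho)$ fixed. The notation $a\sim b$ means $a/b\to1$, and $\mmse(x|z)$ stands for $\E[\var[x|z]]$. Two standard bounds will be used repeatedly.\footnote{Both hold because the normal distribution maximizes entropy for a given second moment (Cover and Thomas, 2006, Chapters 8 and 10). For (ii), add to $W$ an independent uniform variable on $[-\Delta/2,\Delta/2]$.}

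\begin{lemma}\label{l:standard}
(i) If $x$ is normal, then $\I(x;z)\geq\frac12\log(\var[x]/\mmse(x|z))$ for every $z$.
(ii) If $W$ takes values in a grid of mesh $\Delta$, then $\Ent(W)\leq\frac12\log\left(2\pi e(\E[W^2]/\Delta^2+1/12)\right)$.
\end{lemma}

\section{Linear-Gaussian memory}\label{s:gauss}

We begin with the question of whether the linear-Gaussian restriction is ever harmless.

\begin{proposition}\label{p:never}
For every feasible linear-Gaussian structure, there is a feasible structure whose error is weakly smaller at every date and strictly smaller at date $1$. Thus, no linear-Gaussian structure is optimal for any $(\Omega,\sigma,\rho,\beta,C)$.
\end{proposition}

The improvement forgets the sign of a memory that lies in the tails. If the tails have probability $q$, this saves about $q\log2$ nats. The next observation reveals the sign almost surely, so the added error is $o(q)$. The forecaster then uses her better estimate to imitate the second moments of the original structure, which protects all later dates.

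\begin{remark}
The proof applies with $C$ equal to the information used at date $0$, and it does not raise the information used at any date. The conclusion therefore holds for any nondecreasing cost of information, provided that the original structure uses finite information at each date and positive information at date $0$.
\end{remark}

The gain from this modification may be very small. To measure the full cost of the restriction, we use the following bound.

\begin{proposition}\label{p:gauss}
Every feasible linear-Gaussian structure has $L_t\geq L^G$ for all $t$, where $L^G$ is the unique solution in $(0,P_0)$ of
\begin{equation}
L=(1-e^{-2C})\frac{L\nu^2}{L+\nu^2}+e^{-2C}P_0.\label{fixed}
\end{equation}
Hence $V^G\geq L^G$ for all $\beta$, and $L^G\sim\nu\sqrt{P_0}\,e^{-C}$ as $C\to\infty$.
\end{proposition}

Each period adds noise of order $e^{-2C}$ to the estimate, and one observation lowers an error $L$ by only about $L^2/\nu^2$. These effects balance when $L$ is of order $e^{-C}$.

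\section{The information needed to learn}\label{s:info}

This section applies to arbitrary memory structures. We first divide capacity between storing and updating.

\begin{lemma}\label{l:update}
Let $c_0=\frac12\log((\Omega+\sigma_y^2)/\sigma^2)$. Every feasible structure satisfies
\begin{equation}
\I(s_t;\mu)+\I(s_t;s_{t-1}|\mu)\leq C+c_0\quad(t\geq1).\label{budget}
\end{equation}
In addition, for all integers $2\leq\ell\leq n$ with $L_n\leq P_\ell$,
\begin{equation}
\sum_{t=1}^n\I(s_t;s_{t-1}|\mu)\geq\frac{\nu^2}{2L_n}\left(1-\sqrt{L_n/P_\ell}\right)^2\log\frac{\ell}{2}.\label{update}
\end{equation}
\end{lemma}

The first term in \eqref{budget} is the cost of storing, which is at least $\frac12\log(\Omega/L_t)$. The second is the cost of updating. To read \eqref{update}, regard $\nu^2/L_n$ as the number of observations effectively used by date $n$. Each of them costs about $\frac12\log\ell$ nats in total, and $\ell$ can be nearly as large as that number.

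Next, we ask how accurate a stored estimate can be. Lemma \ref{l:standard} (i) suggests the benchmark $\Omega e^{-2C}$, but a forecaster who must pass her estimate on every period cannot reach it. Define
\[
\eta_t=\I(\mu;s_{t+1}|s_t)+\I(\mu;s_t|s_{t+1}),
\]
the information about $\mu$ that is gained or lost between two dates. When $\eta_t$ is small, the posterior is copied almost exactly, and the next lemma shows that the forecaster then pays for its entropy.

\begin{lemma}\label{l:rigid}
There is a function $r(C)\to0$ as $C\to\infty$ with the following property. If a feasible structure satisfies
\begin{equation}
L_t+L_{t+1}+\eta_t\leq Ce^{-2C},\label{good}
\end{equation}
then, for some grid of mesh $e^{-C}/C$, the grid point $W$ nearest to $\hat\mu_t$ has $\Ent(W)\leq C+r(C)$.
\end{lemma}

We combine this with a nonasymptotic form of the bound of Gish and Pierce (1968).

\begin{lemma}\label{l:entropy}
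If $W$ is discrete and $d=\mmse(\mu|W)$, then
\[
\Ent(W)\geq\frac12\log\frac{\pi e\,\Omega}{6d}-\frac52\sqrt{d/\Omega}.
\]
\end{lemma}

\section{The optimal loss}\label{s:opt}

Consider a sequence of problems along which $C\to\infty$ and
\[
2C/\log T\to\gamma\in[0,\infty).
\]
Since $\frac12\log T$ nats are needed to store an estimate based on $T$ observations, $\gamma$ measures capacity relative to the storage that the horizon calls for. We first take the case in which capacity falls short.

\begin{proposition}\label{p:patient}
If $\gamma<1$, then $V^*\sim(\pi e/6)\,\Omega e^{-2C}$.
\end{proposition}

The structure that attains this value ends with a single spell of intensive study. The spell requires more than $C$ nats, but it starts at a random date, so it has a small probability on any given date and adds almost nothing to the left side of \eqref{capacity}. The forecaster then rounds her estimate to a uniform grid and keeps it forever.

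When $\gamma>1$, the loss is determined by the speed of learning. Define
\[
\kappa(\gamma)=\int_0^1\max\left\{1,\frac{x}{\gamma-x}\right\}dx=
\begin{cases}
\gamma-1+\gamma\log\dfrac{\gamma}{2\gamma-2}&\text{if }1<\gamma<2,\\[1ex]
1&\text{if }\gamma\geq2.
\end{cases}
\]

\begin{proposition}\label{p:speed}
If $\gamma>1$, then $V^*\sim\kappa(\gamma)\,\nu^2(\log T)/T$.
\end{proposition}

To understand $\kappa$, suppose that around date $t$ the forecaster updates with probability $p$. She uses about $\frac12(1+p)\log t$ nats, so she can afford $p=\min\{1,2C/\log t-1\}$, and her error is about $\nu^2/(pt)$. Summing over $t=T^x$ gives the integral. Lemma \ref{l:update} shows that no other use of capacity does better. In particular, for $\gamma>1$, memory limitations are asymptotically costless if and only if $\gamma\geq2$.

Because $V^*$ is nonincreasing in $C$, the two propositions also determine the exponent at $\gamma=1$. Together with Proposition \ref{p:gauss}, they yield the following comparison.

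\begin{corollary}\label{c:compare}
For every $\gamma>0$, $V^*=T^{-\min\{\gamma,1\}+o(1)}$. For every $\gamma<2$, $V^G/V^*\to\infty$.
\end{corollary}

\begin{remark}
Propositions \ref{p:patient} and \ref{p:speed} are asymptotic. We do not identify an exactly optimal structure for fixed $(C,\beta)$, and at $\gamma=1$ we obtain only the exponent.
\end{remark}

\section{Application: overreaction to news}\label{s:over}

Experimental subjects forecast as if a series were more persistent than it is (Afrouzi et al., 2023). Let $\rho_{t,h}$ be the coefficient on $y_t-\mu$ in the regression of the forecast $\E[y_{t+h}|s_t]$ on $\mu$ and $y_t-\mu$. A forecaster who knew $\mu$ would have $\rho_{t,h}=\rho^h$.

\begin{proposition}\label{p:over}
Under every feasible structure,
\[
\rho_{t,h}-\rho^h=(1-\rho^h)L_t/\sigma_y^2\quad\text{and}\quad L_t\geq P_0e^{-2C}.
\]
\end{proposition}

Thus, permanent overreaction is a consequence of the capacity constraint alone, and it is larger when the series is forecast further ahead. Its size, however, depends on the form of memory. The discounted average of the bias is $(1-\rho^h)V/\sigma_y^2$. When $\gamma<1$, this is of order $e^{-2C}$ under optimal memory and at least of order $e^{-C}$ under linear-Gaussian memory.

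The treatment of past news also differs. In the solution of ASW, recent observations keep displacing older ones. In the structures that attain Propositions \ref{p:patient} and \ref{p:speed}, memory stops changing after a finite date. Perpetual revision of memory is therefore unnecessary for asymptotically optimal forecasting.

\appendix

\section{Proofs for Section \ref{s:gauss}}

\begin{proof}[Proof of Proposition \ref{p:never}]
\emph{Step 1: improving date 1.} Let $x=y_0$ and $v=\var[x]$. Since $y_0$ and $y_1$ have a correlation in $(0,1)$, a multiple $z$ of $y_1$ equals $x$ plus independent normal noise with some variance $w>0$. The coefficient on $y_0$ in $\E[\mu|y_0,y_1]$ is $k=P_1(1-\rho)/\sigma^2>0$. Hence every structure has
\[
L_1=P_1+k^2\mmse(x|m_1,z).
\]
Put $\phi(d)=dw/(d+w)$ and $d_0=ve^{-2C}$. A feasible linear-Gaussian structure has $\var[x|m_1]\geq d_0$, so $\mmse(x|m_1,z)\geq\phi(d_0)$.

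Let $q$ be the probability that a standard normal variable exceeds $R$ in absolute value, and let $d=d_0e^{-q}$. All limits in this step are for $R\to\infty$. Draw $a$ given $x$ so that $a$ and $x-a$ are independent centered normal variables with variances $v-d$ and $d$. Then $\I(x;a)=C+q/2$. The event $F=\{|a|>R\sqrt{v-d}\}$ has probability $q$. Set $m'=|a|$ on $F$ and $m'=a$ elsewhere.

Given $m'$, on $F$ the sign of $a$ is uniform, and it differs from that of $x$ with probability at most $\exp(-R^2(v-d)/(2d))\to0$. By Fano's inequality, $\I(x;a|m')=q\log2-o(q)$. Since $\log2>1/2$, for large $R$,
\[
\I(x;m')=C+q/2-q\log2+o(q)<C.
\]
Let $\hat a=m'\,\mathrm{sign}(z)$ on $F$ and $\hat a=m'$ elsewhere. In $\E[x|a,z]=(wa+dz)/(d+w)$, replace $a$ by $\hat a$. This gives
\[
\mmse(x|m',z)\leq\phi(d)+\E[(\hat a-a)^2]
\leq\phi(d)+4\E\left[a^2e^{-a^2/(2(d+w))}1_F\right]=\phi(d)+o(q).
\]
As $\phi(d)=\phi(d_0)-\phi'(d_0)d_0q+o(q)$ and $\phi'>0$, the error $L'=\mmse(\mu|m',y_1)$ is strictly below the original $L_1$ for large $R$.

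\emph{Step 2: matching second moments.} Let $\mu^\circ=\mu-\E[\mu|y_1]$, which has variance $P_0$. The original memory can be written as $m_1=Ay_1+B\mu^\circ+\xi$, where $A$ and $B$ are vectors and $\xi$ is centered normal, is independent of $(\mu,y_1)$, and has covariance matrix $\Xi$. Define
\[
\tilde\mu=\frac{P_0}{P_0-L'}\,\E[\mu^\circ|m',y_1].
\]
Then $\tilde\mu-\mu^\circ$ is uncorrelated with $\mu^\circ$ and $y_1$, and its variance $\tau$ satisfies $1/L'=1/P_0+1/\tau$.

If a vector $u$ has $u^\top B=1$, then $(m_1,y_1)$ reveals $\mu^\circ+u^\top\xi$. Thus $1/L'>1/L_1\geq1/P_0+1/(u^\top\Xi u)$, which gives $u^\top\Xi u>\tau$. It follows that $\Xi-\tau BB^\top$ is positive semidefinite. From $(m',y_1)$, the forecaster can therefore generate
\[
\tilde m_1=Ay_1+B\tilde\mu+\tilde\xi,
\]
where $\tilde\xi$ is independent and distributed as $N(0,\Xi-\tau BB^\top)$. The vectors $(\mu,y_1,\tilde m_1)$ and $(\mu,y_1,m_1)$ have the same first and second moments.

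The new structure uses $m'$ at date 1, applies the original rule to $(\tilde m_1,y_1)$, and follows the original rules afterward. By linearity, $(\mu,s_t)$ has its original first and second moments for all $t\geq2$. The original linear estimators still attain the original errors, so no error rises.

For an additive Gaussian channel, a Gaussian input maximizes mutual information among inputs with a given covariance. This includes singular noise, because finite information means that the input lies in the range of the noise covariance, a property of second moments. Together with data processing at date 1, this shows that $\I(m_{t+1};s_t)$ does not rise for any $t\geq1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gauss}]
All variables are jointly normal. Let $X=\E[\mu|s_t,y_{t+1}]$, whose mean squared error is $L_t^+=L_t\nu^2/(L_t+\nu^2)$. Since $m_{t+1}$ is drawn from $s_t$,
\[
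L_{t+1}=L_t^++\var[X|m_{t+1},y_{t+1}],\qquad \var[X|y_{t+1}]=P_0-L_t^+,
\]
and $\I(X;m_{t+1}|y_{t+1})\leq\I(s_t;m_{t+1})\leq C$. Therefore, $L_{t+1}\geq L_t^++e^{-2C}(P_0-L_t^+)$, which is the right side of \eqref{fixed} at $L_t$.

That expression is increasing and concave in $L$, lies above $L$ at $0$, and lies below $L$ at $P_0$. It thus has a unique fixed point $L^G\in(0,P_0)$, and $L_0=P_0$ implies $L_t\geq L^G$ by induction. Finally, \eqref{fixed} can be rearranged as
\[
\frac{L^2}{L+\nu^2}=e^{-2C}\left(P_0-\frac{L\nu^2}{L+\nu^2}\right),
\]
which gives $L^G\to0$ and then $L^G\sim\nu\sqrt{P_0}\,e^{-C}$.
\end{proof}

\section{Proofs for Section \ref{s:info}}

\begin{proof}[Proof of Lemma \ref{l:update}]
The left side of \eqref{budget} equals
\[
\I(s_t;s_{t-1},\mu)=\I(m_t;s_{t-1},\mu)+\I(y_t;s_{t-1},\mu|m_t).
\]
The first term is $\I(m_t;s_{t-1})\leq C$. The second is at most $\I(y_t;s_{t-1},\mu,m_t)=\I(y_t;y_{t-1},\mu)=c_0$.

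For \eqref{update}, let $\mathcal F_t$ be generated by $(\mu,s_0,\ldots,s_t)$. For $j\geq1$, $\varepsilon_j$ is $\mathcal F_j$-measurable and independent of $\mathcal F_{j-1}$. For $1\leq j<t$, put
\[
\alpha_{j,t}=\E\left[\E[\varepsilon_j|\mathcal F_{j-1},s_t]^2\right].
\]
Lemma \ref{l:standard} (i) gives $\I(s_t;\varepsilon_j|\mathcal F_{j-1})\geq-\frac12\log(1-\alpha_{j,t})\geq\alpha_{j,t}/2$. Given $\mu$, the process $(s_t)$ is Markov. By the chain rule,
\begin{equation}
\I(s_t;s_{t-1}|\mu)=\I(s_t;s_0,\ldots,s_{t-1}|\mu)\geq\sum_{j=1}^{t-1}\I(s_t;s_j|\mathcal F_{j-1})\geq\frac12\sum_{j=1}^{t-1}\alpha_{j,t}.\label{chain}
\end{equation}

Let $Z=\hat\mu_n-\mu$, $u_j=\E[Z\varepsilon_j]$, and $b_t=\E[Z|\mathcal F_t]$ for $t\leq n$. The martingale increments have variances $w_t=\E[(b_t-b_{t-1})^2]$ with $\sum_{t=1}^nw_t\leq L_n$. For $j<t\leq n$, we have $u_j=\E[(b_t-b_{j-1})\varepsilon_j]$. By the Markov property, $b_t$ is a function of $(\mu,s_t)$, so we may condition $\varepsilon_j$ on $(\mathcal F_{j-1},s_t)$ in this expression. Hence
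\[
u_j^2\leq\alpha_{j,t}(w_j+\cdots+w_t).
\]
Fix $r\in\{2,\ldots,\ell\}$ and take $t=j+r-1$. Each $w_i$ belongs to at most $r$ of these windows, so the Cauchy--Schwarz inequality yields
\begin{equation}
\left(\sum_{j=1}^{n-r+1}u_j\right)^2\leq rL_n\sum_{j=1}^{n-r+1}\alpha_{j,j+r-1}.\label{window}
\end{equation}

It remains to bound the left side from below. The error under perfect memory is
\[
e_n=\E[\mu|y_0,\ldots,y_n]-\mu=P_n\left(-\frac{\mu}{\Omega}+\frac{\varepsilon_0}{\sigma_y}+\frac1\nu\sum_{j=1}^n\varepsilon_j\right).
\]
The difference $Z-e_n$ is a function of the observations and the randomization, so it is independent of $e_n$. Thus $\E[Ze_n/P_n]=1$. The terms of $e_n/P_n$ other than those in $\varepsilon_1,\ldots,\varepsilon_{n-r+1}$ have total variance $1/P_{r-1}\leq1/P_\ell$. Consequently,
\[
\sum_{j=1}^{n-r+1}u_j\geq\nu\left(1-\sqrt{L_n/P_\ell}\right).
\]
Insert this into \eqref{window} and sum over $r$, using $\sum_{r=2}^\ell1/r\geq\log(\ell/2)$. Then \eqref{chain} gives \eqref{update}.
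\end{proof}

\begin{proof}[Proof of Lemma \ref{l:rigid}]
It suffices to consider large $C$. Let $\Delta=e^{-C}/C$.

\emph{Step 1: the estimate is copied.} Let $\pi$ and $\pi'$ be the posteriors of $\mu$ given $s_t$ and given $s_{t+1}$. Denote their variances by $v$ and $v'$ and their total variation distance by $\delta$. Applying Pinsker's inequality to each of them and the posterior given $(s_t,s_{t+1})$, we obtain $\E[\delta]\leq\sqrt{\eta_t}$.

Write $\pi=(1-\delta)\pi_0+\delta\pi_1$ and $\pi'=(1-\delta)\pi_0+\delta\pi_1'$, and let $a_0$ and $a_1$ be the means of $\pi_0$ and $\pi_1$. Then $v\geq\delta(1-\delta)(a_1-a_0)^2$ and $\hat\mu_t-a_0=\delta(a_1-a_0)$. If $\delta\leq1/2$, these imply $|\hat\mu_t-a_0|\leq\sqrt{2\delta v}$, and likewise $|\hat\mu_{t+1}-a_0|\leq\sqrt{2\delta v'}$. By \eqref{good},
\[
\E\left[|\hat\mu_t-\hat\mu_{t+1}|1_{\{\delta\leq1/2\}}\right]\leq\sqrt{2\E[\delta]}\left(\sqrt{L_t}+\sqrt{L_{t+1}}\right)\leq2(Ce^{-2C})^{3/4}.
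\]
Rounding to a uniformly shifted grid of mesh $\Delta$ separates $x$ and $x'$ with probability at most $|x-x'|/\Delta$. Hence there is a fixed shift whose rounding map $Q$ satisfies
\[
\Pr(Q(\hat\mu_t)\neq Q(\hat\mu_{t+1}))\leq2(Ce^{-2C})^{1/2}+2(Ce^{-2C})^{3/4}/\Delta\leq e^{-C/3}.
\]
Let $W=Q(\hat\mu_t)$, and write $Q(\hat\mu_{t+1})=g(m_{t+1},y_{t+1})$.

\emph{Step 2: the new observation is not needed.} Given $(\mu,s_t,m_{t+1})$, the law of $y_{t+1}$ is $N(\zeta,\sigma^2)$ with $\zeta=(1-\rho)\mu+\rho y_t$. By the Cauchy--Schwarz inequality, a set of probability $q$ under this law has probability at most $e^{\zeta^2/(2\sigma^2)}\sqrt q$ under $N(0,\sigma^2)$. Let $\tilde y$ be an independent $N(0,\sigma^2)$ variable, and let $F$ be the event $W\neq g(m_{t+1},\tilde y)$. Then
\[
p\equiv\Pr(F)\leq\Pr(|\zeta|>C^{1/4})+e^{\sqrt C/(2\sigma^2)}e^{-C/6}\leq e^{-c\sqrt C},
\]
where $c>0$ depends only on $(\Omega,\sigma,\rho)$.

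Since $\E[W^2|F]=O(1/p)$, Lemma \ref{l:standard} (ii) gives $\Ent(W|F)=O(C+\log(1/p))$. Therefore,
\[
\Ent(W|m_{t+1})=\Ent(W|m_{t+1},\tilde y)\leq\Ent(1_F)+p\,\Ent(W|F)=o(1),
\]
uniformly over the structures and dates considered. As $W$ is a function of $s_t$, we also have $\I(W;m_{t+1})\leq C$. Adding the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:entropy}]
Let $f$ be the density of $\mu$. Fix a value $w$ with probability $p_w>0$, and let $a_w$ and $v_w$ be the conditional mean and variance of $\mu$. The conditional density is at most $f/p_w$. Put
\[
M=\frac1{p_w}\sup\{f(x):|x-a_w|\leq2\sqrt{v_w}\},\qquad r_0=\min\left\{\frac1{2M},2\sqrt{v_w}\right\}.
\]
For $r\leq r_0$, we have $\Pr(|\mu-a_w|>r\mid W=w)\geq1-2Mr\geq1-r/r_0$. Thus
\[
v_w\geq\int_0^{r_0}2r(1-r/r_0)\,dr=r_0^2/3.
\]
This rules out $r_0=2\sqrt{v_w}$, so $M\geq(12v_w)^{-1/2}$. Concavity gives $\log f(x)\leq\log f(a_w)+|a_w||x-a_w|/\Omega$. It follows that
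\[
-\log p_w\geq-\tfrac12\log(12v_w)-\log f(a_w)-2|a_w|\sqrt{v_w}/\Omega.
\]
Average over $w$, using $\E[v_W]=d$, $\E[a_W^2]=\Omega-d$, and the Jensen and Cauchy--Schwarz inequalities. The result is
\[
\Ent(W)\geq\frac12\log\frac{2\pi e\,\Omega}{12d}-\frac{d}{2\Omega}-2\sqrt{d/\Omega}.
\]
The lemma follows because $d\leq\Omega$.
\end{proof}

\section{Proofs for Section \ref{s:opt}}

Both upper bounds use one construction. By \emph{unbiased rounding} of $x$ to a grid of mesh $\Delta$, we mean a random choice of an adjacent grid point with mean $x$. Its variance is at most $\Delta^2/4$.

Let $K$ be the power of two in $[C,2C)$, and let $n\geq K^2$ be a power of two. Fix $p_*>0$. For each integer $k$ with $K^2\leq2^k<n$, let $p_k\in[p_*,1]$ be a multiple of $1/K$, nonincreasing in $k$. Set $p(t)=1$ for $t\leq K^2$ and $p(t)=p_k$ for $2^k<t\leq2^{k+1}$.

\begin{lemma}\label{l:rotation}
For large $C$, there is a discrete memory structure with
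\[
\Ent(m_t)\leq\bar H\equiv4\log K+\frac12\max\left\{\log n,\ \max_k(1+p_k)k\log2\right\}
\]
for all $t$. It satisfies $L_t\leq(1+O(1/K))\nu^2/(p(t)t)$ for $1\leq t\leq n$ and $L_t=O(1/n)$ for $t>n$. The implied constants depend only on $(\Omega,\sigma,\rho,p_*)$.
\end{lemma}

\begin{proof}
At date $0$, the forecaster draws a label $\theta$ uniformly from $\{0,\ldots,K-1\}$. All dates before $K^2$ are \emph{active}. Divide each epoch $[2^k,2^{k+1})$ with $K^2\leq2^k<n$ into $K^2$ equal slots. Slot $i$ is active if $(i+\theta)\bmod K<p_kK$ and inactive otherwise. The dates from $n$ on form a single inactive slot, to which we assign $k=\log_2n$ and $p_k=0$.

Memory is $m_{t+1}=(\theta,S_{t+1})$, with $S_0=0$ and the following rule.
\begin{itemize}
\item At an active date, $S_{t+1}$ is an unbiased rounding of $S_t+y_t$ to $K^{-1}\mathbb Z$.
\item At the first date of an inactive slot in epoch $k$, $S_{t+1}$ is an unbiased rounding of $S_t$ to $2^{k/2}K^{-2}\mathbb Z$.
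\item At all other dates, $S_{t+1}=S_t$.
\end{itemize}

Let $N_t$ be the number of active dates before $t$. In epoch $k$, each cycle of $K$ slots has length $2^k/K$ and active share $p_k$. Since $p_k$ is nonincreasing, $N_t\geq(p(t)-1/K)t$ for $t\leq n$.

The rounding errors are martingale differences given $\mu$, $\theta$, and all observations. For $t\leq n$, their total variance is at most
\[
\frac{t}{4K^2}+\sum_{k:\,2^k<t}K^2\cdot\frac{2^k}{4K^4}\leq\frac{3t}{4K^2}.
\]
For $t>n$, it is at most $n/K^2$. Moreover, a sum of $N$ distinct terms $y_j-\mu$ has variance at most $N\sigma_y^2\sum_{h\in\mathbb Z}\rho^{|h|}=N\nu^2$. Given $\theta$, the estimate $S_t/N_t$ thus has mean squared error at most
\[
\frac{\nu^2}{N_t}+\frac{\min\{t,n\}}{K^2N_t^2},
\]
which proves the bounds on $L_t$.

For $t$ in epoch $k$, we have $\E[S_{t+1}^2|\theta]=O(4^k)$. By Lemma \ref{l:standard} (ii), the conditional entropy of $S_{t+1}$ is at most $k\log2+\log K+O(1)$ for an active label, and at most $\frac k2\log2+2\log K+O(1)$ for an inactive one. A share $p_k$ of the labels is active. Adding the entropy of the label gives
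\[
\Ent(m_{t+1})\leq\tfrac12(1+p_k)k\log2+3\log K+O(1)\leq\bar H.
\]
For $t<K^2$, the same calculation gives $\Ent(m_{t+1})\leq4\log K+O(1)\leq\bar H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:patient}]
Let $D=e^{-2C}$. Since $\gamma<1$, there is a fixed $\epsilon\in(0,1)$ such that eventually $T\geq e^{(2+2\epsilon)C}$.

\emph{Lower bound.} We need only consider feasible structures with $V\leq2\Omega D$. Let $i_t=\I(\mu;s_t)$, which is finite. The Gaussian channel bound gives
\[
\I(\mu;s_{t+1}|s_t)=\I(\mu;y_{t+1}|s_t)\leq\tfrac12\log(1+L_t/\nu^2)\leq L_t/(2\nu^2).
\]
By the chain rule, $\I(\mu;s_t|s_{t+1})=\I(\mu;s_{t+1}|s_t)+i_t-i_{t+1}$. Hence $\eta_t\leq L_t/\nu^2+i_t-i_{t+1}$. Since $\sum_t\beta^t(i_t-i_{t+1})\leq i_0=\frac12\log(\Omega/P_0)$, we obtain
\[
(1-\beta)\sum_t\beta^t(L_t+L_{t+1}+\eta_t)\leq\left(1+\frac1\beta+\frac1{\nu^2}\right)V+\frac{i_0}{T}=O(D).
\]
By Markov's inequality, the dates that violate \eqref{good} have total weight $O(1/C)$ under the weights $(1-\beta)\beta^t$.

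At any other date, take $W$ from Lemma \ref{l:rigid} and let $d=\mmse(\mu|W)$. Then $\sqrt d\leq\sqrt{L_t}+\sqrt D/C$, which tends to zero. Lemma \ref{l:entropy} and $\Ent(W)\leq C+r(C)$ imply $d\geq(1-o(1))(\pi e/6)\Omega D$. The same bound therefore holds for $L_t$, uniformly over these dates, and hence for $V$.

\emph{Upper bound.} Apply Lemma \ref{l:rotation} with $n$ the least power of two above $e^{(2-\epsilon)C}$, and with every $p_k$ equal to the largest multiple of $1/K$ below $\epsilon/2$. Then
\[
\bar H\leq(1-\epsilon^2/4)C+O(\log C).
\]
Call this the preliminary memory. Fix $\epsilon'>0$, and let
\[
J=\lceil C^2\rceil,\qquad N=\lceil C/D\rceil,\qquad \Delta^2=(1+\epsilon')2\pi e\,\Omega D.
\]
Divide the $JN$ dates starting at $n$ into $J$ blocks of length $N$. The forecaster records one of three statuses.
\begin{itemize}
\item While \emph{waiting}, she holds the preliminary memory. At the start of block $j$, she begins to study with probability $1/(J-j+1)$. Her block is thus uniform and independent of the data and of the preliminary memory.
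\item While \emph{studying}, she also holds a running sum of the observations in the block, with unbiased rounding to integers after each addition.
\item At the end of the block, she divides the sum by $N$ to obtain $x$. She is then \emph{finished} and from that time holds only the point $W\in\Delta\mathbb Z$ nearest to $x$.
\end{itemize}

For any block, $\E[(x-\mu)^2]\leq(\nu^2+1/4)/N=o(\Delta^2)$. We have $|W-\mu|\leq\mathrm{dist}(\mu,\Delta\mathbb Z)+2|x-\mu|$. The second moment of that distance is asymptotic to $\Delta^2/12$, because $\mu/\Delta$ modulo one converges in law to the uniform distribution. Thus
\begin{equation}
\E[(W-\mu)^2]\leq(1+\epsilon'+o(1))(\pi e/6)\Omega D.\label{final}
\end{equation}

We now check feasibility. Since $\E[W^2]\to\Omega$, Lemma \ref{l:standard} (ii) bounds the entropy of a finished memory by $H_f=C-\frac12\log(1+\epsilon')+o(1)$. A waiting memory has entropy at most $\bar H$. Any mixture of these two has entropy at most $\log(e^{H_f}+e^{\bar H})=H_f+o(1)$. A studying memory has entropy at most $\bar H+\log N+O(1)=O(C)$, and it has probability at most $1/J$ at each date. Including it and its indicator adds $O(C/J)+O((\log J)/J)=o(1)$. Hence $\Ent(m_t)\leq C$ for all $t$ when $C$ is large.

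From date $n+JN$ on, $L_t$ is bounded by \eqref{final}. The earlier errors sum to
\[
O(\log n)+JN\cdot O(1/n+D)=O(C^3e^{\epsilon C}).
\]
They contribute $O(C^3e^{\epsilon C}/T)=o(D)$ to $V$. Letting $\epsilon'\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:speed}]
Let $G(t)=\max\{1,\log t/(2C-\log t)\}$. As $\gamma>1$, this is bounded on $[1,2T]$ by a constant $\bar G$ for large $C$. Comparing the sum with an integral and substituting $t=T^x$, we have
\begin{equation}
\sum_{1\leq t\leq2T}G(t)/t\sim\kappa(\gamma)\log T.\label{integral}
\end{equation}

\emph{Upper bound.} In Lemma \ref{l:rotation}, let $n$ be the least power of two above $T$. Let $p_k$ be the largest multiple of $1/K$ in $[0,1]$ such that
\[
(1+p_k)k\log2\leq2C-8\log K.
\]
For large $C$, these numbers exist, are nonincreasing, and are at least $\min\{1,\gamma-1\}/2$. Also $\bar H\leq C$, so the structure is feasible. Moreover, $1/p(t)=G(t)+o(1)$ uniformly for $1\leq t\leq n$. Indeed, both sides equal one if $\log t\leq C/2$, and otherwise they differ by $O((\log C)/C)$. By \eqref{integral},
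\[
V\leq\frac1T\sum_{t=0}^nL_t+\sup_{t>n}L_t\leq(\kappa(\gamma)+o(1))\frac{\nu^2\log T}{T}.
\]

\emph{Lower bound.} We need only consider feasible structures with $V\leq2\kappa(\gamma)\nu^2(\log T)/T$. Since $\beta^t\geq1/4$ for $t\leq T$ when $T\geq2$, they satisfy $\sum_{t\leq T}L_t=O(\log T)$.

Fix $\epsilon\in(0,1)$ and an integer $n\in[T^\epsilon,T]$. By Lemma \ref{l:standard} (i) and Jensen's inequality,
\[
\sum_{t=1}^n\I(s_t;\mu)\geq\frac n2\log\frac{\Omega n}{\sum_{t=1}^nL_t}\geq\frac n2\left(\log n-O(\log\log T)\right).
\]
Because $2C-\log n\geq(\gamma-1+o(1))\log T$, summing \eqref{budget} gives
\begin{equation}
\sum_{t=1}^n\I(s_t;s_{t-1}|\mu)\leq(1+o(1))\frac n2(2C-\log n).\label{left}
\end{equation}

We claim that $L_n\geq(1-o(1))\nu^2G(n)/n$, uniformly in $n$. This is immediate if $L_n\geq\bar G\nu^2/n$. Otherwise, take $\ell=\lceil n/\log n\rceil$, so that $L_n/P_\ell=O(1/\log n)$ and $\log(\ell/2)\sim\log n$. Then \eqref{update} and \eqref{left} imply
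\[
L_n\geq(1-o(1))\frac{\nu^2}{n}\cdot\frac{\log n}{2C-\log n}.
\]
Combining this with $L_n\geq P_n\sim\nu^2/n$ proves the claim.

Finally, $\beta^n\to1$ uniformly for $n\leq T/\log T$. Summing over $T^\epsilon\leq n\leq T/\log T$, we obtain
\[
V\geq(1-o(1))\frac{\nu^2\log T}{T}\int_\epsilon^1\max\left\{1,\frac{x}{\gamma-x}\right\}dx.
\]
Letting $\epsilon\to0$ gives the lower bound.
\end{proof}

\section{Proofs for Section \ref{s:over}}

\begin{proof}[Proof of Proposition \ref{p:over}]
The error $\hat\mu_t-\mu$ is orthogonal to both $y_t$ and $\hat\mu_t$. Hence
\[
\E[(\hat\mu_t-\mu)(y_t-\mu)]=-\E[(\hat\mu_t-\mu)\mu]=L_t.
\]
Since $y_t-\mu$ is independent of $\mu$, this says that $\cov[\hat\mu_t,y_t-\mu]=L_t$. The forecast $(1-\rho^h)\hat\mu_t+\rho^hy_t$ therefore has regression coefficient $\rho^h+(1-\rho^h)L_t/\sigma_y^2$.

For $t\geq1$, we have $\I(\mu;m_t|y_t)\leq\I(s_{t-1};m_t)\leq C$. Given $y_t$, $\mu$ is normal with variance $P_0$. Lemma \ref{l:standard} (i) and Jensen's inequality then give $L_t\geq P_0e^{-2C}$. For $t=0$, we have $L_0=P_0$.
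\end{proof}

\end{document}
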